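\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\S{\mathbb S}
\def\G{\mathcal G}
\def\cH{\mathcal H}
\def\cM{\mathcal M}
\def\Id{\mathrm{Id}}
\def\ep{\varepsilon}

\begin{document}

\title[Isolated singularities in every dimension]{A classification of isolated singularities of Hessian quotient and Weingarten equations in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the isolated singularities of convex solutions of $\sigma_n(\lambda)=\sum_{j\le n-2}a_j\sigma_j(\lambda)$ in every dimension $n\ge2$. Here $\lambda$ denotes either the eigenvalues of the Hessian or the principal curvatures of the graph. For analytic coefficients, the limit gradient is a bijection between singular germs and analytic ovaloids of $\R^n$. For smooth coefficients we find the exact asymptotic behavior. By duality, we obtain the regularity of the free boundary for convex solutions of the $k$-Hessian obstacle problem with compact contact set, for all $2\le k\le n$.
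\end{abstract}

\maketitle

\section{Introduction}

The isolated singularities of $\det D^2u=1$ in the plane were described by J\"orgens \cite{Jo} in 1955. G\'alvez, Jim\'enez and Mira \cite{GJM} classified them for every analytic equation $\det D^2u=\varphi(x,u,Du)>0$ in dimension two. They showed that a singular convex germ is determined by the curve on which its gradient accumulates, and that exactly the analytic curves of positive curvature occur. They also suggested that other fully nonlinear equations with cone singularities could be treated, in arbitrary dimension. For the Monge--Amp\`ere equation itself, the necessary regularity theory in higher dimensions is due to Savin \cite{Sa} and to Huang, Tang and Wang \cite{HTW}. Their proofs depend on the affine invariance of the determinant.

In this paper we obtain the classification, for all $n\ge2$, for the equations
\begin{equation}\label{eq}
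\sigma_n(\lambda)=\sum_{j=0}^{l}a_j\,\sigma_j(\lambda),\qquad \lambda_1,\dots,\lambda_n>0 .
\end{equation}
Here $0\le l\le n-2$, and $\sigma_j$ is the $j$-th elementary symmetric function, with $\sigma_0=1$. We assume that $a_l>0$ and that each other $a_j$ is positive or identically zero. We consider two cases.
\begin{itemize}
\item[(H)] The $\lambda_i$ are the eigenvalues of $D^2u$. The coefficients $a_j(x,u,p)$ are evaluated at $p=Du$, and the nonzero ones are log-convex in $p$.
\item[(W)] The $\lambda_i$ are the principal curvatures of the graph of $u$ for the upward normal, and $a_j=a_j(x,u)$.
\end{itemize}
The coefficients are defined for $(x,u)$ near $0\in\R^{n+1}$ and for $p$ in an open convex set $\cH\subset\R^n$, with $\cH=\R^n$ in case (W). The class contains the Hessian quotient and curvature quotient equations $\sigma_n/\sigma_l=\varphi$, and the mixed equations of Krylov \cite{Kr2} (see also \cite{GZ}) whose leading term is $\sigma_n$ and which have no $\sigma_{n-1}$ term.

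By a \emph{solution} we mean a continuous function on a ball around $0\in\R^n$, with $u(0)=0$, which is $C^2$ and satisfies \eqref{eq} away from the origin. Such a function is convex. It has an \emph{isolated singularity} if it is not $C^2$ at the origin. Its \emph{limit gradient} $\gamma$ is the set of accumulation points of $Du(x)$ as $x\to0$. We always assume $\gamma\subset\cH$. An \emph{ovaloid} is a closed convex hypersurface with positive principal curvatures.

\begin{theorem}\label{main}
Let the coefficients of \eqref{eq} be real analytic, in case {\rm(H)} or {\rm(W)}. Let $\cM_1$ be the set of germs of solutions with an isolated singularity at the origin, and let $\cM_2$ be the set of real analytic ovaloids in $\cH$. Then $u\mapsto\gamma$ is a bijection from $\cM_1$ onto $\cM_2$. Moreover, for every $u\in\cM_1$ the function $u(r\theta)/r$ is real analytic on $\S^{n-1}\times[0,r_0)$ for some $r_0>0$.
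\end{theorem}

We deduce Theorem \ref{main} from two results. Theorem \ref{asym} concerns smooth coefficients. It shows that $\gamma$ is a smooth ovaloid and that $u$ leaves its tangent cone at the exact rate $|x|^{n-l+1}$, and it gives uniqueness in the analytic case. Theorem \ref{exist} realizes every analytic ovaloid. For $l=0$ the regularity of $\gamma$ is the result of \cite{GJM,Sa,HTW}. We know of no earlier result of this kind for $l\ge1$.

Some condition on the dependence on $p$ is necessary when $l\ge1$, and the quotients $\sigma_m/\sigma_l$ with $m<n$ have no singularities of this type; see Remark \ref{rem}. We do not treat $l=n-1$. That case has a different scaling, and its model is dual to the classical obstacle problem \cite{Ca}.

The main difficulty is to prove that the tangent cone is nondegenerate without affine invariance. We do this by a maximum principle for the first order quantity $v/(u-v)^{n-l+1}$, where $v=x\cdot Du-u$. A second maximum principle, in the spirit of the Aronson--B\'enilan estimate \cite{AB}, bounds the radial second derivative. The equation then becomes uniformly elliptic in the polar variables of \cite{HTW}. The remaining steps adapt known devices: Pogorelov's test function, the tilting argument of \cite{CLN}, Krylov's boundary estimate \cite{Kr1}, the parameter trick \cite{An}, and the Fuchsian Cauchy problem \cite{BaGo}.

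Further results on the Monge--Amp\`ere case can be found in \cite{JX,JTX,JMSTX}. Isolated singularities of $m$-Hessian and $m$-curvature equations with $m<n$ are studied in \cite{MZ,Ta}, and closed convex hypersurfaces with singular points in \cite{FLW}. Log-convexity in $p$ also appears in interior estimates for Hessian quotients \cite{Fu}.

The Appendix contains two applications. One classifies the singular points of convex Weingarten hypersurfaces. The other extends the free boundary theorem of \cite{Sa,HTW} to convex solutions of the $k$-Hessian obstacle problem.

\section{Asymptotic behavior at the singularity}

We fix the following notation.
\begin{itemize}
\item The coefficients are $C^\infty$ (resp.\ analytic) and $u$ is a solution. By elliptic regularity, $u$ is $C^\infty$ (resp.\ analytic) away from $0$.
\item We put $k=n-l\ge2$, $c_j=a_{n-j}$, $r=|x|$, $A=D^2u$ and $z=(x,u,p)$. Dividing by $\sigma_n$, we write \eqref{eq} as
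\begin{equation}\label{G}
\G(A,z):=\sum_{j=k}^n c_j(z)\,\sigma_j\big(\Gamma(p)A^{-1}\big)=1,\qquad p=Du .
\end{equation}
Here $\Gamma=\Id$ in case (H). In case (W), $\Gamma=W(\Id+p\otimes p)$ with $W=\sqrt{1+|p|^2}$. Terms with $c_j\equiv0$ are omitted.
\item $K=\partial u(0)$ is the convex hull of $\gamma$, and $\phi$ is its support function. Thus $u(tx)/t\to\phi(x)$ locally uniformly as $t\to0^+$.
\item We put $v=x\cdot Du-u$ and $Z=A(x,x)$. Then $Dv=Ax$ and $x\cdot Dv=Z$. By convexity, $0<v\le u(2x)-2u(x)=o(r)$ for $x\ne0$.
\item We work in a small ball $\Omega_\rho=\{r<\rho\}$, and $z$ stays in a compact convex set. The positive constants $c,C$ may depend on $u$. We write $f\asymp g$ if $cg\le f\le Cg$.
\end{itemize}

All the algebra we need comes from one formula. Below, $I$ and $J$ denote subsets of $\{1,\dots,n\}$.

\begin{lemma}\label{alg}
Let $A>0$, let $T$ be symmetric, and let $\tau_i$ be the eigenvalues of $A^{-1}T$. Then
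\begin{equation}\label{rep}
\G(A+tT,z)=\sum_{|I|\ge k}m_I(z)\prod_{i\in I}(1+t\tau_i)^{-1},\qquad m_I>0 .
\end{equation}
The first and second derivatives of $\log m_I$ are bounded independently of $A$ and $T$. Moreover $\log m_I$ is convex in $p$ in case {\rm(H)}, and for $|p|\le1$ in case {\rm(W)}.
\end{lemma}

\begin{proof}
Choose a basis with $A(e_i,e_j)=\delta_{ij}$ and $T(e_i,e_j)=\tau_i\delta_{ij}$. Then $(A+tT)^{-1}=\sum(1+t\tau_i)^{-1}e_i\otimes e_i$. Expansion in principal minors gives \eqref{rep} with $m_I=c_{|I|}\det(\Gamma(e_i,e_j))_{i,j\in I}$. Up to a constant factor, this determinant is that of the restriction of $\Gamma$ to $E=\mathrm{span}\{e_i:i\in I\}$ in an orthonormal basis. The bounds follow from the compactness of the Grassmannian. In case (W) the latter determinant is $W^{|I|}(1+|\pi_Ep|^2)$, where $\pi_E$ is the orthogonal projection. This is log-convex for $|p|\le1$.
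\end{proof}

So $\G$ is convex in $A$ and $F:=-\partial\G/\partial A$ is positive definite. We have $F\cdot T=\sum_Im_I\sum_{i\in I}\tau_i$, and $\sum m_I=1$ along the solution. The choices $T=A$ and $T=Ax\otimes Ax/Z$ give the first two inequalities in
\begin{equation}\label{first}
k\le F\cdot A\le n,\qquad F(Dv,Dv)\le Z,\qquad |\G_z|\le C .
\end{equation}
Differentiating \eqref{rep} twice, we see that the Hessian of $\G$ in a direction $(T,\dot z)$ satisfies
\begin{equation}\label{second}
D^2\G\big((T,\dot z),(T,\dot z)\big)\ge F\cdot(TA^{-1}T)-C|\dot z|^2 .
\end{equation}

We use two published regularity results, besides the standard theory in \cite{GT}.
\begin{itemize}
\item[(R1)] \cite[Theorems 6.6 and 8.1]{CC}. Let $\mathcal F(M,y)$ be uniformly elliptic and convex or concave in $M$, with $|\mathcal F(M,y)-\mathcal F(M,y')|\le C(1+|M|)|y-y'|^\alpha$. Then viscosity solutions of $\mathcal F=0$, in particular $C^{1,1}$ functions solving it almost everywhere, are locally $C^{2,\alpha'}$ for some $\alpha'>0$.
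\item[(R2)] \cite[Theorem 1.1]{STV}. Let $b>-1$ and $0<\alpha<1$, and let $f(\xi,s)$ be $C^\alpha$ and even in $s$. Then even finite energy solutions of $\mathrm{div}(|s|^b\nabla\psi)=|s|^bf$ in a ball centered on $s=0$ are locally $C^{2,\alpha}$.
\end{itemize}
When we apply (R1), the operator is given on a compact convex set of matrices. We extend it by the envelope of its tangent planes.

\begin{theorem}\label{asym}
Let $u$ have an isolated singularity at the origin. Then:
\begin{enumerate}
\item $\gamma$ is a $C^\infty$ (resp.\ analytic) ovaloid. As $r\to0$, $Du(r\theta)$ tends uniformly to the point $p(\theta)\in\gamma$ with outer normal $\theta$.
\item $u-\phi\asymp v\asymp r^{k+1}$. The Hessian has $n-1$ eigenvalues of order $r^{-1}$ and one of order $r^{k-1}$. In case {\rm(H)}, if $\kappa(\theta)$ denotes the principal curvatures of $\gamma$ at $p(\theta)$,
\[
u(r\theta)=r\phi(\theta)+\frac{a_l(0,0,p(\theta))\,\sigma_{k-1}(\kappa(\theta))}{k(k+1)}\,r^{k+1}+o(r^{k+1}).
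\]
\item If the coefficients are analytic, two such solutions with the same limit gradient coincide near the origin.
\end{enumerate}
\end{theorem}

We divide the proof into six claims.

\begin{claim}\label{hess}
$|D^2u|\le C/r$. Consequently, $K$ is a point or has nonempty interior.
\end{claim}

\begin{proof}
In case (H) let $h=D^2u$, with the flat metric. In case (W) let $h$ be the second fundamental form of the graph, with the induced metric. Then $h$ is a Codazzi tensor whose largest eigenvalue $\lambda_1$ is comparable to $|D^2u|$.

Put $\eta=r+Nr^2-\delta$, with $N\ge2$, $\rho\le1/N$ and $\delta>0$. Then $\eta\le1$ and $|\nabla\eta|\le3$. Suppose that $\eta\lambda_1$ attains a positive maximum over $\{\eta\ge0,\ r\le\rho\}$ at a point with $r<\rho$ and $\lambda_1\ge1$. Take an orthonormal frame that diagonalizes $h$ there and is parallel along the geodesics from that point. Then $h_{11i}/\lambda_1=-\eta_i/\eta$ at the point.

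The equation reads $\sum_I\omega_I=1$, where $\omega_I=c_{|I|}\det(h_{ij})_{i,j\notin I}/\det h$. Put $F^i=\lambda_i^{-1}\sum_{I\ni i}\omega_I$. Then $F^i\lambda_i\le1$. Since some $\omega_I$ is at least $2^{-n}$, we also have $\sum F^i\ge c$. Differentiating the equation twice in the direction $e_1$ gives
\[
0\ge\sum_I\omega_I(\log\omega_I)_{11}
=\sum_I\omega_I\Big((\log c_{|I|})_{11}-\sum_{i\in I}\frac{h_{ii11}}{\lambda_i}+\sum_{i\in I\text{ or }j\in I}\frac{h_{ij1}^2}{\lambda_i\lambda_j}\Big).
\]
Here $(\log c_j)_{11}\ge-C\lambda_1/\eta$. In case (W) this is immediate. In case (H) the term of order $\lambda_1^2$ is nonnegative by log-convexity, and the third order term is $O(|\nabla h_{11}|)=O(\lambda_1/\eta)$.

Also $h_{11ii}\ge h_{ii11}$: the difference is $0$ in case (H), and it is $\lambda_1\lambda_i(\lambda_1-\lambda_i)$ in case (W) by Simons' identity. Keeping only the pairs $(1,i)$ and $(i,1)$ with $1\neq i\in I$ in the last sum, we obtain
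\[
\sum_iF^i\frac{h_{11ii}}{\lambda_1}\ge2\sum_{i>1}F^i\frac{\eta_i^2}{\eta^2}-\frac C\eta .
\]
Since $\log h_{11}+\log\eta$ has a maximum at our point,
\[
0\ge\sum_iF^i\Big(\frac{h_{11ii}}{\lambda_1}+\frac{\eta_{ii}}{\eta}-2\frac{\eta_i^2}{\eta^2}\Big)
\ge\frac{\sum F^i\eta_{ii}-C}{\eta}-\frac{18}{\lambda_1\eta^2}.
\]
In both cases $\nabla^2\eta\ge cN\,\Id-3h$. Hence $\sum F^i\eta_{ii}\ge cN-3n$, and all constants are independent of $N$. For $N$ large we conclude that $\eta\lambda_1\le C$ at the point. Letting $\delta\to0$ proves the estimate.

The functions $u(tx)/t$ satisfy the same estimate, so $\phi$ is $C^1$ away from $0$. If $K$ lies in a hyperplane with normal $e$, then $K=\partial\phi(e)$ is a point.
\end{proof}

\begin{claim}\label{remov}
If $K$ is a point, then $u$ is smooth at the origin.
\end{claim}

\begin{proof}
Now $u$ is $C^1$. We may assume $Du(0)=0$, after subtracting a linear function in case (H) or rotating the graph in case (W). Then $\delta:=\sup_{\Omega_{2\rho}}(|u|+|Du|)$ tends to $0$ with $\rho$. In this proof $C$ is independent of $\rho$, and $C_\rho\ge1$ is a bound for $|D^2u|$ on $\{\rho/2\le r\le2\rho\}$. For small $t>0$ and vectors $|h|\le t$, put
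\[
\bar u(x)=\tfrac12\big(u(x+h)+u(x-h)\big),\qquad
\mu=\max_{|x|\le\rho,\ |h|\le t}(\bar u-u),\qquad \mathcal E=\mu+C_\rho t^2 .
\]

If $|x|\le\rho$ and $|y-x|\le t$, convexity gives $0\le u(y)-u(x)-Du(x)\cdot(y-x)\le2\mu$. So $|Du(y)-Du(x)|\le4\mu/t$ for $|y-x|\le t/2$. Cutting the segment $[x-h,x+h]$ into four pieces, we get
\[
|Du(x+h)-Du(x-h)|\le C\mathcal E/t\qquad\text{for }|x|\le\rho .
\]

Let $x\ne0,\pm h$. Let $z_\pm$ be the values of $(x,u,Du)$ at $x\pm h$, and let $\bar z$ be their mean. By Lemma \ref{alg} and the last inequality, $m_I(\bar z)\le e^{C\mathcal E}\sqrt{m_I(z_+)m_I(z_-)}$. Apply \eqref{rep} with $A=D^2\bar u$ and $A\pm T=D^2u(x\pm h)$. Since $(1+\tau_i)(1-\tau_i)\le1$, the Cauchy--Schwarz inequality gives $\G(D^2\bar u,\bar z)\le e^{C\mathcal E}$.

Put $\ep=N\mathcal E$, which is at most $1$ for small $t$. For a vector $|\ell|\le t^2$, consider $\Theta=(1+\ep)\bar u-u-\ell\cdot x$ on $\overline\Omega_\rho$. At an interior maximum different from $0,\pm h$ we have $D^2u\ge(1+\ep)D^2\bar u$ and $|z-\bar z|\le C\mathcal E+\ep\delta$. Therefore
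\[
1=\G(D^2u,z)\le(1+\ep)^{-k}e^{C\mathcal E+C\delta\ep}\le e^{-\ep+C\mathcal E+C\delta\ep}.
\]
This is false if we first fix $N$ large and then take $\rho$ small.

Since $\Theta$ is $C^1$, it has a critical point in $\{0,\pm h\}$ for at most three values of $\ell$. For all other $\ell$ the maximum is on $\partial\Omega_\rho$. Letting $\ell\to0$ we get $\mu\le C_\rho t^2+2N\delta\mathcal E$. Thus $\mathcal E\le4C_\rho t^2$ if $4N\delta\le1$.

So $D^2u$ is bounded near $0$. By \eqref{G} it is also bounded below by a positive constant. Now (R1) and Schauder theory apply.
\end{proof}

From now on $K$ has interior points. The rest of the proof uses only Claim \ref{hess} and the form \eqref{G}, with arbitrary smooth positive $c_j(z)$ and $\Gamma(p)$. This form is preserved when a linear function is subtracted from $u$. So we may assume that $0$ is interior to $K$, and then $u\asymp r$.

Let $L=F^{ij}\partial_{ij}-\G_{p_i}\partial_i$. Differentiating \eqref{G} gives $Lu_i=O(1)$. Hence, for $w=u-v$,
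\begin{equation}\label{Lv}
Lv=F\cdot A+O(r),\qquad Lw=O(1),\qquad w\asymp r,\qquad x\cdot Dw=w+2v-Z .
\end{equation}

\begin{claim}\label{nondeg}
$v\le Cr^{k+1}$.
\end{claim}

\begin{proof}
Let $\Psi(t)$ be $t^2$ or $t^{k+1}-t^{k+3/2}$. For small $t>0$ we have $\Psi''\ge0$ and $2\le t\Psi'/\Psi\le k+1$.

Put $v_\ep=v-\ep$ and $w_\ep=w+2\ep$. The function $v_\ep/\Psi(w_\ep)$ is negative near the origin. Suppose that it has a positive maximum $\Lambda$ over $\overline\Omega_\rho$ at an interior point. There, with $\beta=w_\ep\Psi'/\Psi$,
\[
Dv=\Lambda\Psi'Dw,\qquad \Lambda\Psi'=\frac{\beta v_\ep}{w_\ep},\qquad
Lv\le\Lambda\Psi'Lw+\Lambda\Psi''F(Dw,Dw).
\]
Take the scalar product of the first identity with $x$ and use \eqref{Lv}. Since $\beta\ge2$, we find
\[
Z=\beta v_\ep\,\frac{w_\ep+2v_\ep}{w_\ep+\beta v_\ep}\le\beta v_\ep .
\]
By \eqref{first} it follows that
\[
\Lambda\Psi''F(Dw,Dw)=\frac{\Psi''}{\Psi'}\,\frac{w_\ep}{\beta v_\ep}\,F(Dv,Dv)\le\frac{w_\ep\Psi''}{\Psi'} .
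\]
Using \eqref{first} and \eqref{Lv} again, we arrive at
\begin{equation}\label{key}
k\le Cr+C\,\frac vr+\frac{w_\ep\Psi''(w_\ep)}{\Psi'(w_\ep)} .
\end{equation}

For $\Psi=t^2$ the right side is $1+o(1)$ as $r\to0$. Since $k\ge2$, this is impossible for small $\rho$. So the maximum is on $\partial\Omega_\rho$, and letting $\ep\to0$ gives $v\le Cr^2$.

For the second choice of $\Psi$ we have $t\Psi''/\Psi'\le k-\frac12\sqrt t$. Then \eqref{key} and $v\le Cr^2$ give $\sqrt r\le Cr$. This is again impossible for small $\rho$, and we obtain $v\le C\Psi(w)\le Cr^{k+1}$.
\end{proof}

\begin{claim}\label{radial}
$Z\le Cv\le Cr^{k+1}$.
\end{claim}

\begin{proof}
We first show that
\begin{equation}\label{low}
F(Dv,Dv)\ge c\sqrt{Zv}.
\end{equation}
This is a pointwise statement. After a bounded linear change of variables we may assume that $\Gamma=\Id$ at the point, and that $A^{-1}$ is diagonal with entries $\mu_1\ge\dots\ge\mu_n$. By Claim \ref{hess}, $\mu_n\ge cr$. By \eqref{G}, $\mu_1\cdots\mu_k\ge c$.

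We have $F(Dv,Dv)=\sum G_ix_i^2$, where $G_i=\partial\G/\partial\mu_i\ge c\,\partial\sigma_k/\partial\mu_i$. Thus $G_i\ge c/\mu_i$ for $i\le k$, and $G_i\ge c/\mu_k$ for $i>k$. Also $G_i\ge c\mu_2\cdots\mu_k$ for every $i$. Hence
\[
G_i\ge\frac{c\,r}{\mu_k\mu_i}\qquad\text{and}\qquad G_i\ge c\,r^{k-2}\mu_k\qquad\text{for all }i .
\]
So $F(Dv,Dv)$ is at least $crZ/\mu_k$, and also at least $cr^k\mu_k$. Multiplying these bounds and using Claim \ref{nondeg} gives \eqref{low}.

Next let $T=x^iD^2u_i$ and $\dot z=(x,\,x\cdot Du,\,Ax)$. By Claim \ref{hess}, $|\dot z|\le C$ and $Z\le Cr$. Differentiating \eqref{G} once and twice in the direction $x$, and using \eqref{second}, we get
\[
F\cdot T=O(1),\qquad x^ix^jLu_{ij}\ge F\cdot(TA^{-1}T)-C .
\]
Moreover $DZ=2Dv+Tx$ and $LZ=x^ix^jLu_{ij}+2F\cdot A+4F\cdot T-2\G_p\cdot Ax$. Since $A^{-1}\ge x\otimes x/Z$, we obtain
\begin{equation}\label{LZ}
LZ\ge\frac1Z\,F(DZ-2Dv,\,DZ-2Dv)-C .
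\end{equation}

We may assume $v\le1$. Fix $\frac12<\alpha<1$ and $\delta>0$. The function $(Z-\delta)/v^\alpha$ is negative near $0$. Suppose that it has a positive maximum $\Lambda$ at an interior point, and put $\beta=\alpha(Z-\delta)/v$ there. If $\beta\le4$, then $\Lambda\le8$. Otherwise we use
\[
DZ=\beta Dv,\qquad LZ\le\beta Lv-(1-\alpha)\frac\beta v\,F(Dv,Dv).
\]
Together with \eqref{LZ} and \eqref{low}, these give
\[
\Big(\frac{Z-\delta}{8Z}+1-\alpha\Big)\sqrt{Z/v}\le C .
\]
If $Z\ge2\delta$, then $\Lambda\le Z/v\le C$. If $Z<2\delta$, then
\[
\Lambda\le Z^{1-\alpha}(Z/v)^\alpha\le C(2\delta)^{1-\alpha}(1-\alpha)^{-2}.
\]
Letting $\delta\to0$ gives $Z\le Cv^\alpha$, with $C$ independent of $\alpha$. Now let $\alpha\to1$.
\end{proof}

We next pass to polar coordinates $x=r\theta$. As in \cite{HTW}, put
\[
s=\tfrac2k\,r^{k/2},\qquad \zeta(\theta,s)=u/r,\qquad b=1+\tfrac2k,\qquad \Sigma=\S^{n-1}\times[0,s_0].
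\]
Let $\nabla$ be the connection of the sphere, and take an orthonormal frame with $e_n=\theta$. Put $d_i=r^{1/2}$ for $i<n$, $d_n=r^{(1-k)/2}$, and $B_{ij}=d_id_jA_{ij}$. Then
\begin{equation}\label{B}
B=\begin{pmatrix}\nabla^2\zeta+(\zeta+\frac k2s\zeta_s)\Id&\nabla\zeta_s\\[2pt] \nabla\zeta_s&\zeta_{ss}+b\,\zeta_s/s\end{pmatrix},\qquad
Du=\nabla\zeta+(\zeta+\tfrac k2s\zeta_s)\theta .
\end{equation}
Write $M_{IJ}$ for the minors of a matrix $M$, and $d_I=\prod_{i\in I}d_i$. By the Cauchy--Binet formula, \eqref{G} becomes
\begin{equation}\label{Phi}
\Phi:=\sum_{j\ge k}c_j\sum_{|I|=|J|=j}d_Id_J\,\Gamma_{IJ}\,(B^{-1})_{JI}=1 .
\end{equation}
Each product $d_Id_J$ equals $r^{j-k}$, $\frac k2s\,r^{j-k}$ or $r^j$. So $\Phi$ is a smooth (resp.\ analytic) function of $(B,\theta,r,s,\zeta,\nabla\zeta,\zeta_s)$, also at $r=s=0$. It is convex in $B$. At $s=0$ only the terms with $j=k$ and $n\in I\cap J$ remain. These are invariant under $B\mapsto\mathcal JB\mathcal J$, where $\mathcal J=\mathrm{diag}(1,\dots,1,-1)$.

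Recall that $\sigma_j(\Gamma M)=\mathrm{tr}(\wedge^j\Gamma\,\wedge^j\!M)$, and that $\wedge^jM$ increases with $M>0$. Since $\Gamma\ge c\,\Id$, the function
\[
\Phi-c\sum_{|I|=k,\ I\ni n}(B^{-1})_{II}
\]
is nonnegative and nonincreasing in $B$, for small $c>0$. Because $k\ge2$, every index belongs to one of the sets $I$ in this sum. This has two consequences.

First, $a^{ij}:=-\partial\Phi/\partial B_{ij}$ is uniformly positive definite when $B$ ranges over a compact set of positive definite matrices, up to $s=0$. Second, Claims \ref{hess} and \ref{radial} give $B\le C\,\Id$, and then $\Phi=1$ gives $\mathrm{tr}\,B^{-1}\le C$. Thus
\begin{equation}\label{unif}
c\,\Id\le B\le C\,\Id .
\end{equation}
The function $V:=\zeta_s/s=\frac k2\,v\,r^{-k-1}$ is bounded by Claim \ref{nondeg}. So $\zeta\in C^{1,1}(\Sigma)$, with $\zeta=\phi$ and $\zeta_s=0$ on $s=0$.

\begin{claim}\label{c2a}
$\zeta\in C^{2,\alpha_0}(\Sigma)$ for some $\alpha_0\in(0,2/k)$.
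\end{claim}

\begin{proof}
We first show that $V$ is H\"older continuous on $\Sigma$. Use local coordinates $(\xi,s)$ centered at a point of $s=0$, with $s$ as the $n$-th coordinate. Differentiate \eqref{Phi} in $s$, noting that $dr/ds=O(s^{2/k-1})$. This gives $a^{ij}(\zeta_s)_{ij}+b\,a^{nn}V_s=O(s^{2/k-1})$, that is,
\[
\mathcal LV:=a^{ij}V_{ij}+\frac1s\big(2a^{in}V_i+b\,a^{nn}V_s\big)=O(s^{2/k-2}).
\]
Observe that $\mathcal Ls^q=q(q+1+b)a^{nn}s^{q-2}$. This is positive for $q=2/k$ and negative for $q=-1$.

Let $Q_\varrho=\{|\xi|<\varrho,\ 0<s<\delta\varrho\}$. Let $Y$ be $V-\inf_{Q_{2\varrho}}V$ or $\sup_{Q_{2\varrho}}V-V$. Let $\mu$ be the minimum of $Y$ on the lid $\{|\xi|\le\varrho,\ s=\delta\varrho\}$, and put
\[
\chi=\mu\Big(\frac12-\frac{|\xi|^2}{\varrho^2}+\frac s{2\delta\varrho}\Big).
\]
We have $\mathcal L\chi\ge\mu(c/\delta-C)/(s\varrho)\ge0$ in $Q_\varrho$ for a fixed small $\delta$. For large $C$ and any $\ep>0$, the function
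\[
Y+C(\varrho^{2/k}-s^{2/k})+\ep/s-\chi
\]
is therefore a supersolution of $\mathcal L$. It is nonnegative on the lid and on the side of $Q_\varrho$, and it tends to $+\infty$ at the bottom. Hence it is nonnegative, and $Y\ge\mu/4-C\varrho^{2/k}$ in $Q_{\varrho/2}$.

By the interior Harnack inequality of Krylov and Safonov, the maximum of $Y$ on the lid is at most $C(\mu+\varrho^{2/k})$. For one of the two choices of $Y$, this maximum is at least $\frac12\operatorname{osc}_{Q_{2\varrho}}V$. Therefore
\[
\operatorname{osc}_{Q_{\varrho/2}}V\le(1-c)\operatorname{osc}_{Q_{2\varrho}}V+C\varrho^{2/k}.
\]
Iterate this inequality and combine it with the interior H\"older estimate in balls of radius $s/2$. It follows that $V$ is H\"older continuous up to $s=0$.

Now extend $\zeta$ evenly in $s$. The extension is $C^{1,1}$. In \eqref{B} and \eqref{Phi}, regard $V$, $r$ and all terms of order at most one as given H\"older functions. Then $\zeta$ solves almost everywhere a uniformly elliptic equation that is convex in its Hessian. For $s<0$ the operator is obtained by conjugation with $\mathcal J$. The two operators agree on $s=0$, so the combined operator is H\"older continuous in $(\xi,s)$. The claim follows from (R1).
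\end{proof}

Fix $0<\alpha<\alpha_0$ and let $X=\{\psi\in C^{2,\alpha}(\Sigma):\psi_s=0\text{ on }s=0\}$. For $R\in SO(n)$ put $\zeta^R(\theta,s)=\zeta(R\theta,s)$.

\begin{claim}\label{orbit}
If $s_0$ is small, the map $R\mapsto\zeta^R\in X$ is $C^\infty$ (resp.\ analytic) near the identity.
\end{claim}

\begin{proof}
The operator $\psi\mapsto\psi_s/s=\int_0^1\psi_{ss}(\theta,ts)\,dt$ is bounded from $X$ to $C^\alpha(\Sigma)$. The function $u(Rx)$ solves \eqref{G} with the data $c_j(Rx,u,Rp)$ and $R^T\Gamma(Rp)R$. Let $\Phi^R$ be the corresponding operator \eqref{Phi}, and put
\[
\mathcal T(R,\psi)=\big(1-\Phi^R[\psi],\ (\psi-\zeta^R)|_{s=s_0}\big)\in C^\alpha(\Sigma)\times C^{2,\alpha}(\S^{n-1}).
\]
This map is $C^\infty$ (resp.\ analytic) near $(\Id,\zeta)$, because $C^\alpha$ is a Banach algebra and $u$ is $C^\infty$ (resp.\ analytic) away from $0$. We have $\mathcal T(R,\zeta^R)=0$, and $R\mapsto\zeta^R$ is continuous into $X$ since $\alpha<\alpha_0$. By the implicit function theorem, it suffices to show that the derivative $\psi\mapsto(\mathcal P\psi,\psi|_{s=s_0})$ of $\mathcal T$ in its second variable is invertible. Here
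\[
\mathcal P\psi=a^{ij}\psi_{ij}+b\,a^{nn}\psi_s/s+\text{terms of order at most one},
\]
with $C^\alpha$ coefficients. On $s=0$ the matrix $B$ commutes with $\mathcal J$, so $a^{in}=0$ there for $i<n$.

Let $\mathcal P_0=\Delta_{\S^{n-1}}+\partial_{ss}+(b/s)\partial_s$ and $\mathcal P_t=(1-t)\mathcal P_0+t\mathcal P$ for $0\le t\le1$. For small $s_0$ we have $\mathcal P_t(2s_0^2-s^2)\le-c$. The maximum principle also applies at points of $s=0$, since even extensions of elements of $X$ are $C^2$ and $\psi_s/s=\psi_{ss}$ there. So $\sup|\psi|$ is bounded in terms of $\sup|\mathcal P_t\psi|$ and $\sup|\psi(\cdot,s_0)|$.

Freeze the principal coefficients of $\mathcal P_t$ at a point of $s=0$. After a linear change in $\xi$, the resulting operator is a multiple of $|s|^{-b}\mathrm{div}(|s|^b\nabla\,\cdot)$. By the closed graph theorem, (R2) gives a local Schauder estimate for it. The usual freezing and interpolation argument then yields, uniformly in $t$,
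\[
\|\psi\|_X\le C\big(\|\mathcal P_t\psi\|_{C^\alpha}+\|\psi(\cdot,s_0)\|_{C^{2,\alpha}}\big).
\]

It remains to solve the problem for $\mathcal P_0$. For data that are multiples of one spherical harmonic, with eigenvalue $-\Lambda\le0$, it reduces to the Volterra equation $\psi'(s)=s\int_0^1t^b(f+\Lambda\psi)(ts)\,dt$. This has a $C^{2,\alpha}$ solution for each value of $\psi(0)$. The homogeneous solution with $\psi(0)=1$ is positive, so $\psi(s_0)$ can be prescribed. General data are uniform limits, with bounded H\"older norms, of finite sums of such data: average over $SO(n)$ against nonnegative polynomial kernels. The estimate allows us to pass to the limit. The method of continuity finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asym}]
By Claims \ref{hess} and \ref{remov}, $K$ has interior points. By Claim \ref{orbit}, $\phi=\zeta(\cdot,0)$ is $C^\infty$ (resp.\ analytic), and by \eqref{unif} we have $\nabla^2\phi+\phi\,\Id>0$. So $\partial K$ is an ovaloid with inverse Gauss map $p(\theta)=\nabla\phi+\phi\,\theta$. Item (1) now follows from \eqref{B}.

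The orders of magnitude in item (2) follow from \eqref{unif}, by integrating $u_{rr}=r^{k-1}B_{nn}$ and $v_r=ru_{rr}$. In case (H), equation \eqref{Phi} at $s=0$ reads $B_{nn}=c_k\sigma_{k-1}(\kappa)$. This gives the expansion.

For item (3) we regard $\zeta$ as a function of $(\theta,r)$ and solve the equation for $\zeta_{rr}$. Put
\[
P=\nabla^2\zeta+(\zeta+r\zeta_r)\Id,\qquad q=\nabla\zeta_r,\qquad
\varsigma=r\zeta_{rr}+2\zeta_r-rP^{-1}(q,q).
\]
The tangential block of $A$ is $P/r$, and $\varsigma$ is its Schur complement. Hence
\[
A^{-1}=r\widehat P+\varsigma^{-1}y\otimes y,\qquad \widehat P=P^{-1}\oplus0,\qquad y=(-rP^{-1}q,1).
\]
Let $\beta_j=\sigma_j(\Gamma(\widehat P+y\otimes y))-\sigma_j(\Gamma\widehat P)$, which is positive. Since $\sigma_j$ is affine in rank one directions, \eqref{G} is equivalent for small $r$ to
\[
\varsigma=r^{k-1}g,\qquad
g=\frac{\sum_jc_jr^{j-k}\beta_j}{1-\sum_jc_jr^j\sigma_j(\Gamma\widehat P)}>0 .
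\]
That is,
\begin{equation}\label{fuchs}
\zeta_{rr}+\frac2r\zeta_r=P^{-1}(q,q)+r^{k-2}g .
\end{equation}

In local coordinates $\xi$ on the sphere, let $U=(\zeta,\partial_\xi\zeta,\partial^2_\xi\zeta,\zeta_r,\partial_\xi\zeta_r)$. As $k\ge2$, the right side of \eqref{fuchs} is analytic in $(\xi,r,U)$ near $r=0$ and $U=U_0:=(\phi,\partial_\xi\phi,\partial_\xi^2\phi,0,0)$. Adjoining the $\xi$-derivatives of \eqref{fuchs}, we obtain a system
\begin{equation}\label{sys}
U_r+\frac1rSU=f(\xi,r,U,\partial_\xi U),\qquad U(\cdot,0)=U_0 .
\end{equation}
Here $f$ is analytic, and affine in $\partial_\xi U$. The matrix $S$ is diagonal, with entries $0$ on the first three groups of variables and $2$ on the last two.

Choose an analytic family of rotations $R(\xi)$, with $R(0)=\Id$, taking a given point $\theta_0$ to the point with coordinates $\xi$. By Claim \ref{orbit}, $\zeta$ and $\zeta_s/s$ extend holomorphically in $\xi$ to a fixed complex ball, continuously in $s\in[0,s_0]$. Since $\zeta_r=\frac2kr^{k-1}\zeta_s/s$, we have $U\to U_0$ uniformly on a smaller complex ball as $r\to0$. Moreover \eqref{sys} holds there.

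Let $U,\widetilde U$ come from two solutions with the same $\phi$, and let $Y=U-\widetilde U$. Then
\[
Y(r)=\int_0^r(t/r)^S\big(f[U]-f[\widetilde U]\big)\,dt .
\]
Denote by $\|\cdot\|_\varrho$ the supremum over the complex ball $|\xi|<\varrho$. For small $\varrho_0$ and $r$, Cauchy's estimate gives
\[
\|Y(r)\|_{\varrho'}\le\frac C{\varrho-\varrho'}\int_0^r\|Y(t)\|_\varrho\,dt,\qquad \varrho'<\varrho\le\varrho_0 .
\]
After $i$ iterations with equal steps, $\|Y(r)\|_{\varrho_0/2}\le C(2Cir/\varrho_0)^i/i!$. For small $r$ this tends to $0$ as $i\to\infty$. So $Y=0$ near $(\theta_0,0)$, and item (3) follows by compactness of the sphere.
\end{proof}

\section{Existence of isolated singularities and the proof of Theorem \ref{main}}

The construction needs no convexity assumption on the coefficients.

\begin{theorem}\label{exist}
Let $c_j$ and $\Gamma$ in \eqref{G} be real analytic, and let $\gamma\subset\cH$ be an analytic ovaloid. Then there is a convex solution $u$ with an isolated singularity at the origin and limit gradient $\gamma$, such that $u(r\theta)/r$ is analytic on $\S^{n-1}\times[0,r_0)$ for some $r_0>0$.
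\end{theorem}

\begin{proof}
The support function $\phi$ of $\gamma$ is analytic and satisfies $\nabla^2\phi+\phi\,\Id>0$. Insert $\zeta=\phi+\sum_{i\ge2}\zeta_i(\theta)r^i$ in \eqref{fuchs}. The coefficient of $r^{i-2}$ expresses $i(i+1)\zeta_i$ in terms of $\phi,\zeta_2,\dots,\zeta_{i-1}$. This defines a formal solution with analytic coefficients on the whole sphere.

In a chart, the associated series $U=U_0+\sum_{i\ge1}U_i(\xi)r^i$ solves \eqref{sys}. Since $SU_0=0$, this means that $(i+S)U_i$ is the coefficient of $r^{i-1}$ in $f[U]$. This is the Cauchy--Kovalevskaya recursion for $U-U_0$, with the divisor $i$ replaced by $i$ or $i+2$. Larger divisors preserve the usual majorant, so the series converges locally. By compactness it converges on $\S^{n-1}\times[0,r_0)$ for some $r_0>0$.

Put $u=r\zeta$. For small $r>0$ we have $P>0$ and $\varsigma=r^{k-1}g>0$. Hence $D^2u>0$ and $u$ solves \eqref{G}. Finally, $Du=\nabla\zeta+(\zeta+r\zeta_r)\theta$ converges uniformly to the inverse Gauss map of $\gamma$. So the limit gradient is $\gamma$, and $u$ is not differentiable at $0$.
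\end{proof}

\subsection*{The proof of Theorem \ref{main}}
Item (1) of Theorem \ref{asym} shows that $u\mapsto\gamma$ maps $\cM_1$ into $\cM_2$. Item (3) shows that this map is injective, and Theorem \ref{exist} shows that it is surjective. In particular, every element of $\cM_1$ is one of the solutions given by Theorem \ref{exist}. So $u/r$ is analytic up to $r=0$. \qed

\begin{remark}\label{rem}
We comment on the range of Theorem \ref{main}.
\begin{enumerate}
\item For $l\ge1$, the hypothesis on $p$ in case (H) cannot simply be dropped. The function $v(y)=\frac12|y'|^2+y_n^2|y'|^2+y_n^4$, with $y=(y',y_n)$, has positive definite Hessian in a punctured neighborhood of $0$, while $D^2v(0)$ has rank $n-1$. Since $k\le n-1$, the function $f=\sigma_k(D^2v)$ is positive and analytic near $0$. The Legendre transform $u$ of $v$ solves $\sigma_n/\sigma_l=1/f(Du)$ away from $0$. It has an isolated singularity whose limit gradient is a point.

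\item For $\det D^2u=g(Du)$, the estimate of Claim \ref{hess} holds for every smooth $g>0$; see \cite{Sa} and \cite[Corollary 2.1]{HTW}. Claims \ref{nondeg}--\ref{orbit} do not use log-convexity. So they also give another proof of the regularity of the tangent cone in \cite{HTW}.

\item Let $l<m<n$. No convex function that is $C^2$ with positive Hessian away from $0$, and has $\sigma_m(\lambda)/\sigma_l(\lambda)$ bounded, can have a subdifferential with interior points at $0$. Indeed, normalize so that $u(0)=0$ and $u\ge c|x|$. At the point of $\{u=t\}$ farthest from $0$, we have $|Du|\ge c$, and the principal curvatures of the level set are at least $c/t$. So $n-1$ of the $\lambda_i$ tend to infinity as $t\to0$. But $\sigma_m/\sigma_l$ is increasing, homogeneous of positive degree, and positive at $(1,\dots,1,0)$.
\end{enumerate}
\end{remark}

\section*{Appendix: Weingarten hypersurfaces and the $k$-Hessian obstacle problem}

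By an ovaloid of $\S^n$ we mean a hypersurface with positive principal curvatures that bounds a convex body in an open hemisphere. The \emph{limit unit normal} of a convex hypersurface at a point is the set of accumulation points there of its inner unit normal.

\begin{theorem}
Let $a_0,\dots,a_l$ be as in \eqref{eq}, and analytic near $X_0\in\R^{n+1}$. Consider the germs at $X_0$ of boundaries of convex bodies that are not $C^2$ at $X_0$, and that elsewhere are $C^2$ with principal curvatures satisfying \eqref{eq}. The limit unit normal is a bijection from this set onto the set of analytic ovaloids of $\S^n$.
\end{theorem}

\begin{proof}
Such a germ is the graph of a convex function in any direction interior to its tangent cone. The limit unit normal determines that cone. So two germs with the same limit unit normal are graphs in a common direction. The central projection $p\mapsto(-p,1)/\sqrt{1+|p|^2}$ takes the limit gradient to the limit unit normal. It also identifies the analytic ovaloids of $\R^n$ with those of the upper hemisphere. The result follows from Theorem \ref{main}, since case (W) is invariant under rigid motions.
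\end{proof}

\begin{theorem}
Let $2\le k\le n$, let $\cH\subset\R^n$ be open and convex, and let $f>0$ be smooth (resp.\ analytic) and log-concave on $\cH$. Let $v\ge0$ be a convex function in $C^1(\cH)\cap C^2(\{v>0\})$ with
\[
\sigma_k(D^2v)=f\quad\text{in }\{v>0\}.
\]
Suppose that $K=\{v=0\}$ is compact and nonempty. Then either $K$ is a point and $v$ is smooth across it, or $\partial K$ is a smooth (resp.\ analytic) ovaloid and $v\asymp\mathrm{dist}(\cdot,K)^{1+1/k}$ near $K$.
\end{theorem}

\begin{proof}
For small $t>0$ the set $\{v\le t\}$ is compact and $\mathcal O=\{0<v<t\}$ is connected. The equation is elliptic at $v$, so $v$ is smooth in $\mathcal O$.

We use the constant rank theorem \cite[Theorem 1.1]{BG}. It states that a smooth convex solution of a smooth elliptic equation $\mathcal F(D^2v,y)=0$ in a domain has Hessian of constant rank, provided that $\mathcal F(A^{-1},y)$ is locally convex in $(A,y)$. By \eqref{rep}, it applies to $\mathcal F=\log\sigma_k-\log f$. The set $Dv(\mathcal O)$ contains a punctured ball around $0$, so $\det D^2v$ is not identically zero in $\mathcal O$. Hence $D^2v>0$ in $\mathcal O$.

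Let $u$ be the Legendre transform of $v$. Near $0$ it is a solution of \eqref{eq} in case (H), with $l=n-k$ and the single coefficient $a_l=1/f(p)$. Moreover $\partial u(0)=K$. If $K$ is a point, Claim \ref{remov} shows that $u$ is smooth with positive definite Hessian at $0$, and so $v$ is smooth across $K$.

Otherwise Theorem \ref{asym} shows that $\partial K$ is an ovaloid of the stated regularity. At $y=Du(x)$ we have $|Dv(y)|=|x|$ and $v(y)=x\cdot Du-u\asymp|x|^{k+1}$. Thus $|D(v^{k/(k+1)})|\asymp1$ in a neighborhood of $K$, outside $K$. Integrating along shortest segments to $K$ and along gradient lines gives $v^{k/(k+1)}\asymp\mathrm{dist}(\cdot,K)$.
\end{proof}

\end{document}
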